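# Counting cliques on a surface: a short proof with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dujmović, Fijavž, Joret, Sulanke and Wood proved that the maximum number of cliques in an $n$-vertex graph on a surface lies between $8(n-\omega)+2^\omega$ and $8n+\frac52 2^\omega+o(2^\omega)$, where $K_\omega$ is the largest complete graph on the surface. We give a short proof that uses neither triangulations nor the additivity of genus. It lowers $\frac52$ to $\frac32$, which is best possible. We also prove their characterisation of the extremal graphs, with a necessary correction.

## 1. Introduction

Graphs are finite and simple. A *clique* is a possibly empty set of pairwise adjacent vertices, and $c(G)$ is the number of cliques of $G$. Throughout, $\Sigma$ is a closed connected surface of Euler genus $g=2-\chi(\Sigma)$, and $\omega$ is the largest integer such that $K_\omega$ embeds in $\Sigma$. Following [1], we put $\omega=3$ for the sphere.

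### Previous results

Wood [2] proved that a planar graph with $n\ge3$ vertices has at most $8n-16$ cliques. For general surfaces, the best bounds I know are those quoted in the abstract [1, Theorem 2]. (As I recall it, the arXiv listing of [1] displays $\frac32$ in its abstract, but the paper states and proves $\frac52$.)

The proof in [1] first reduces to triangulations and then to irreducible triangulations. It invokes the theorem of Joret and Wood [3] that these have at most $13g-4$ vertices when $g\ge1$, and finishes by counting along a minimum-degree ordering.

Most of the difficulty lies in the bound on irreducible triangulations, for which several proofs are known.

- The proofs of Nakamoto and Ota [4] and of Joret and Wood, including the short proof of $25g-12$ in [3, §3], use the Miller–Archdeacon additivity theorem for Euler genus over two-vertex amalgamations.
- Boulch, Colin de Verdière and Nakamoto [5] avoid that theorem through a longer analysis of matchings and homotopic triangles.
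- Delecroix, Fontaine and de Mesmay [6] prove a generalisation for orientable surfaces, using systems of curves in minimal position.

### What is new

**Theorem 1.**

(a) *Every $n$-vertex graph $G$ embeddable in $\Sigma$ satisfies*
$$c(G)\le 8n+\tfrac32\,2^\omega+160\,\omega^2\,2^{0.96\omega}=8n+\tfrac32\,2^\omega+o(2^\omega).$$

(b) *For every $n\ge\omega$, some $n$-vertex graph embeddable in $\Sigma$ has exactly $8(n-\omega)+2^\omega$ cliques.*

(c) *For infinitely many $\Sigma$ and every $n\ge\omega+1$, some $n$-vertex graph embeddable in $\Sigma$ has exactly $8(n-\omega-1)+\frac32 2^\omega$ cliques.*

Parts (a) and (b) contain Theorem 2 of [1]. Part (c) shows that $\frac32$ is optimal. It also disproves Conjecture 1 of [1], which proposed the constant $1$.

The main simplification is Lemma 2. Its proof takes three short paragraphs and replaces the theory of irreducible triangulations. It applies to arbitrary embedded graphs, so the reduction to triangulations is also unnecessary. Section 2 is the entire proof of (a), and Section 3 gives the examples. Section 4 treats the extremal graphs and is not needed for Theorem 1.

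Several ideas have precedents. Contracting edges that lie in few triangles, deleting vertices of low degree, and the construction in (b) all come from [1]. Crossing triangles at each vertex of an irreducible triangulation appear in Sulanke [7, Theorem 1], following Barnette and Lawrencenko. The random ordering is in the spirit of the permutation proof of Bollobás's set-pair inequality and of Pluhár [8]. Bounding cliques by a matching of non-edges is a familiar device; compare Fox and Wei [9]. The new step is to order the vertices so that the crossing triangles give a triangular intersection matrix.

### Standard facts

Embeddability in $\Sigma$ is preserved by deletion and contraction. We also use three textbook facts.

**Euler's inequality.** A graph with $k\ge3$ vertices embedded in $\Sigma$ has at most $3(k+g-2)$ edges, with equality for triangulations.

**The value of $\omega$.** By the Map Colour Theorem [10], if $g>2$ and $m\ge3$, then $K_m$ embeds in $\Sigma$ whenever $(m-3)(m-4)\le6g$. As in [1], we use this only to relate $\omega$ to $g$. Since $K_{\omega+1}$ does not embed, $6g<(\omega-2)(\omega-3)$, that is,
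$$6(g-2)<(\omega+1)(\omega-6)\qquad\text{if } g>2. \tag{1}$$

**Intersection numbers mod 2.** The vector space $H_1(\Sigma;\mathbb F_2)$ has dimension $g$ and carries a bilinear intersection form. For simple closed curves $A$ and $B$, we have $A\cdot B=0$ if they are disjoint, and $A\cdot B=1$ if they meet in a single point and cross there.

## 2. The upper bound

**Lemma 1.** *If an edge $vw$ of a graph $G$ lies in at most two triangles, then $c(G)\le c(G/vw)+8$.*

*Proof.* Call the contracted vertex $v$, and let $S$ be the set of common neighbours of $v$ and $w$. Cliques avoiding $w$ remain cliques in $G/vw$. At most $2^{|S|+1}\le8$ cliques contain $w$ and lie inside $S\cup\{v,w\}$.

Any other clique $C$ containing $w$ contains a non-neighbour of $v$. Hence $v\notin C$, and replacing $w$ by $v$ turns $C$ into a clique of $G/vw$ that is not a clique of $G$. This replacement is injective. ∎

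**Lemma 2.** *Let $H$ be a graph embedded in $\Sigma$ with no isolated vertex, in which every edge lies in at least three triangles. Then $|V(H)|\le15g$.*

*Proof.* Fix a vertex $v$. Place its neighbours on a circle, in the cyclic order of the edges at $v$, and draw the edges between them as chords. This graph has minimum degree at least $3$, so it is not outerplanar, and two chords $aa'$ and $bb'$ cross. In $\Sigma$, the triangles $vaa'$ and $vbb'$ therefore meet only at $v$ and cross there. Choose one such pair of triangles for each $v$.

Order $V(H)$ uniformly at random. Call $v$ *good* if it is the last vertex of one of its two triangles and the first vertex of the other. This happens for $8$ of the $120$ orders of $v,a,a',b,b'$. So some ordering has $r\ge|V(H)|/15$ good vertices $v_1<\dots<v_r$.

Of the two triangles chosen for $v_i$, let $A_i$ be the one ending at $v_i$ and $B_i$ the one starting at $v_i$. Then $A_i\cdot B_i=1$. If $i<j$, every vertex of $A_i$ precedes every vertex of $B_j$, so these triangles are disjoint and $A_i\cdot B_j=0$. The matrix $(A_i\cdot B_j)$ is thus triangular with unit diagonal. Hence $A_1,\dots,A_r$ are linearly independent in $H_1(\Sigma;\mathbb F_2)$, and $r\le g$. ∎

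**Lemma 3.** *If $F$ embeds in $\Sigma$ and all its degrees are at least $D:=0.96\,\omega+6$, then $c(F)\le\frac32 2^\omega$.*

*Proof.* We may assume that $F$ has $k=\omega+1+j$ vertices with $j\ge0$, as otherwise $c(F)\le2^\omega$. Let $d$ be its average degree. Since $d>6$, Euler's inequality forces $g>2$, and together with (1) it gives
$$0.96\,\omega\ \le\ d-6\ <\ \frac{(\omega+1)(\omega-6)}{k}.$$
The right side is at most $\omega-6$, so $d<\omega$. It is also less than $\omega^2/k$, so $\omega>0.96k$, and hence $D>0.96^2k>\frac{11}{12}k$.

The complement of $F$ therefore has more than $jk/2$ edges and maximum degree less than $k/12$. Take a maximal matching in the complement, with $\nu$ edges. Its $2\nu$ ends meet every edge of the complement, so $2\nu\cdot k/12>jk/2$. Thus $\nu\ge3j+1$. A clique of $F$ contains at most one end of each matching edge, so
$$c(F)\le2^k\left(\tfrac34\right)^{3j+1}=\tfrac32\,2^\omega\left(\tfrac{27}{32}\right)^j\le\tfrac32\,2^\omega.\qquad∎$$

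**Proof of Theorem 1(a).** Starting from $G$, delete isolated vertices and contract edges lying in at most two triangles for as long as possible. There are at most $n$ steps, and by Lemma 1 each lowers the number of cliques by at most $8$. By Lemma 2, at most $15g$ vertices remain.

Now delete vertices of degree less than $D$, one at a time, for as long as possible. Each deletion destroys at most $2^D$ cliques. Lemma 3 applies to the remaining, possibly empty, graph. Therefore
$$c(G)\le8n+15g\,2^D+\tfrac32\,2^\omega.$$
Finally, $6g<\omega^2$, by (1) when $g>2$ and by inspection when $g\le2$. So $15g\,2^D\le160\,\omega^2\,2^{0.96\omega}$. ∎

## 3. The lower bounds

Suppose an embedded graph has a vertex $v$ of degree at least $2$ whose neighbours are pairwise adjacent. Take consecutive edges $vu$ and $vw$ at $v$. Put a new vertex in the corner between them and join it to $u$, $v$ and $w$, drawing the new edges alongside the old ones. This adds exactly $8$ cliques. The neighbours of the new vertex are again pairwise adjacent, so the step can be repeated indefinitely.

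Starting from $K_\omega$ proves (b).

For (c) we use a theorem of Jungerman [11]: for every $m=12s+2$ with $s\ge1$, the graph $K_m-e$ obtained by deleting one edge from $K_m$ triangulates an orientable surface. This surface contains $K_{m-1}$, and by Euler's inequality it does not contain $K_m$. Hence $\omega=m-1$ and
$$c(K_m-e)=\tfrac34\,2^m=\tfrac32\,2^\omega.$$
Starting the construction at an end of the missing edge proves (c). ∎

## 4. The extremal graphs

The *excess* of $G$ is $c(G)-8|V(G)|$. As in [1], on the sphere we consider only graphs with at least three vertices. A *triangulation* is an embedded graph in which every face is a disc bounded by a triangle. It is *irreducible* if no edge lies in exactly two triangles.

Let $xvy$ be a path in a triangulation $T$. The edges $vx$ and $vy$ divide the other neighbours of $v$ into two possibly empty intervals $L$ and $R$ of the cyclic order. *Splitting* this path replaces $v$ by adjacent vertices $v$ and $w$, with $v$ joined to $L\cup\{x,y\}$ and $w$ joined to $R\cup\{x,y\}$. The result is a triangulation $T'$ of the same surface. Conversely, in any triangulation, contracting an edge that lies in exactly two triangles undoes a split.

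Call the split *clean* if $xy$ is an edge and no edge joins $L$ to $R$.

**Theorem 2.** *The maximum excess of a graph embeddable in $\Sigma$ is attained by an irreducible triangulation. A graph attains it if and only if it is obtained by clean splits from an irreducible triangulation of maximum excess.*

This is Theorem 1 of [1], except that [1] requires only that $xy$ be an edge. The remark after the proof shows that the extra condition is necessary.

*Proof.* The maximum exists by Theorem 1(a). Let $G$ attain it, and embed $G$ in $\Sigma$.

*Step 1: $G$ is a triangulation.* Note that $K_6$ embeds, with a triangular disc face, in every surface other than the sphere. Indeed, take $K_6$ in the projective plane, or $K_7$ minus a vertex in the torus, and add handles or crosscaps in another face.

Since $K_6$ has excess $16$, the case $|V(G)|\le3$ occurs only on the sphere, where it forces $G=K_3$. So assume $|V(G)|\ge4$. Maximality gives three properties.

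- All degrees are at least $3$, since deleting a vertex of smaller degree loses at most $4$ cliques.
- The vertices of each face are pairwise adjacent, since otherwise we could add an edge.
- Each face has at most three vertices, since a new vertex joined to four of them would add $16$ cliques.

Consider a corner of a face $f$, between edges $vu$ and $vw$. The vertices of $f$ are then exactly $u,v,w$. As $\deg v\ge3$, only one corner at $v$ lies between $vu$ and $vw$, and likewise at $u$ and $w$. So $f$ has a single boundary walk, the triangle $uvw$.

If $f$ were not a disc, it would be a non-spherical surface with a disc removed. We could then draw three new vertices in $f$ forming a $K_6$ with $u,v,w$. This would add $56>3\cdot8$ cliques, a contradiction.

*Step 2: the effect of a split.* In the notation above, put $P=\{x,y\}$, and write $c(U)$ for the number of cliques of $T$ inside a vertex set $U$. Let $\mu$ count the cliques inside $L\cup R\cup P$ that meet both $L$ and $R$. The number of cliques of $T$ containing $v$ is
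$$c(L\cup P)+c(R\cup P)-c(P)+\mu.$$
The number of cliques of $T'$ containing $v$ or $w$ is
$$c(L\cup P)+c(R\cup P)+c(P).$$
All other cliques are unchanged, so
$$c(T')-c(T)=2c(P)-\mu\le8, \tag{2}$$
with equality exactly when the split is clean. Thus clean splits preserve the excess and all other splits lower it.

*Step 3: conclusion.* Contract edges of $G$ lying in exactly two triangles until an irreducible triangulation remains. By (2), no contraction lowers the excess, and by maximality none raises it. So the final triangulation has maximum excess, and every contraction undid a clean split. The converse follows from (2). ∎

**Remark.** On the torus the maximum excess is $72$, attained by $K_7$ [1]. Split a triangle $xvy$ of $K_7$ with $|L|=|R|=2$, as [1] permits. Then $\mu=3\cdot3\cdot4=36$, so by (2) the excess drops to $36$. Hence "splitting triangles" in [1] must be read as clean splitting. The exact maxima for seven small surfaces, found in [1] by computer enumeration, are unaffected by this correction and are not recomputed here.
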